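\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\renewcommand{\cite}{\citep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\renewcommand{\Re}{\operatorname{Re}}

\title[Nonlinear Dirac equations on the whole interval of existence]{Probabilistic representation for nonlinear Dirac equations on the whole interval of existence}
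\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branching representations of nonlinear equations often lose integrability before the solution ceases to exist. For cubic Dirac equations in $1+1$ dimensions, Fouque, Ichiba and Lam obtained such a representation up to an explicit time, which is finite for the Soler model although its solutions are global. We remove the restriction by replacing each factor of the branching product with an average of independent copies, whose number is set by the size of the preceding factors. The resulting one-step representation holds exactly up to the blow-up time of the equation. It allows bounded measurable data and coefficients, needs no a priori bound, and both the estimator and the number of particles have finite moments of every order. For the Soler model it is global for all data of locally finite charge. A Fourier version holds up to blow-up in every dimension, including $3+1$. Finally, for one-dimensional Soler solutions bounded by $R$, we obtain a Monte Carlo solver of cost $\epsilon^{-2}e^{O(R^2t)}$ and show that this order is optimal among all randomized algorithms.
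\end{abstract}

\maketitle

\section{Introduction and Literature Review}

The equation of \cite{Dirac} describes a relativistic particle of spin one half, and adding a cubic self-interaction to it gives the model of \cite{Soler}. In one space dimension the linear equation can be solved by averaging over the zigzag paths of a telegraph process \cite{GJKS,Ichinose}. Polynomial nonlinearities are traditionally represented by branching, following \cite{McKean} and \cite{LS}.

These two ideas were recently combined in \cite{FIL}. For cubic Dirac equations whose coefficients and data $g$ are bounded with bounded derivatives, the main theorems of that paper express the solution as the expectation of a product over a branching telegraph process. The formula holds up to an explicit time $t^*$, at which a majorant of the product blows up. For the Soler model with mass $m$,
\begin{equation}\label{eq:tstar}
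t^*=\frac1{2m}\log\Big(1+\frac m{2\|g\|_\infty^2}\Big),
\end{equation}
and for constant data the product is not integrable after this time. Since the solution is global, later times are reached in \cite{FIL} by restarting the representation on short steps. The corresponding algorithm interpolates on a spatial grid, and is shown to converge without a rate. Similar restrictions on the time or on the data appear for diffusions in \cite{HOTTW} and for wave equations in \cite{BM,HT,CP}.

Our main result, Theorem \ref{thm:main}, is a one-step representation whose lifespan equals that of the equation. The estimator is integrable, uniformly on a strip or on a backward light cone, if and only if a bounded solution exists there. In that case the estimator and the number of particles have all moments. This holds for every choice of the process parameters, and for data and coefficients that are only bounded and measurable. For the Soler model, \eqref{eq:tstar} is thus replaced by $+\infty$, even for unbounded data in $L^2_{\rm loc}$ (Theorem \ref{thm:soler}). Theorem \ref{thm:fourier} gives the analogous statement in Fourier variables in any dimension. Measurable coefficients, dimension $3+1$ and complexity estimates were all raised as questions in the outlook of \cite{FIL}.

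There are several earlier ways around the loss of integrability. Resummation \cite{Morandin} and pruning \cite{BRT} recover the solution as a limit, in particular examples. Voting models \cite{AHR} and certified envelopes \cite{Liao} give bounded estimators for scalar equations with a comparison principle, which Dirac equations lack. Multilevel Picard iterations \cite{EHJK} and nested sampling of fixed depth \cite{Warin18} are biased. The closest construction to ours is that of \cite{Warin17}, who averages a fixed number of copies of each offspring and observes numerically that longer times become accessible.

We let the number of copies of a factor grow like the square of the product of the factors already evaluated. This turns the superlinear inequality for the moments into a linear one, whose coefficients involve the true solution instead of a majorant. The rule is related to the splitting of heavily weighted particles in linear transport \cite{KH}; see \cite{Sawhney} for a recent use of such weight windows. We have not found it used to prove integrability up to the blow-up time of a nonlinear equation.

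Our second contribution concerns cost. Averaging the estimator gives the rate $\epsilon^{-2}$ at every time before blow-up, without a grid. For the Soler model and solutions bounded by $R$, a solver that is not told $R$ has cost $\epsilon^{-2}e^{O(R^2t)}$ as $\epsilon\to0$ (Theorem \ref{thm:upper}). No randomized algorithm does better, apart from the constant in the exponent (Theorem \ref{thm:lower}).

Section \ref{sec:abstract} develops the replication rule on a general state space. Section \ref{sec:dirac} applies it in $1+1$ dimensions and Section \ref{sec:higher} in higher dimensions. Section \ref{sec:mc} treats the Monte Carlo method, and Section \ref{sec:conclusion} lists what remains open. Two deterministic estimates are proved in Appendices \ref{app:apriori} and \ref{app:response}.

\section{Adaptive replication on general state spaces}\label{sec:abstract}

\subsection{Notations and definitions}
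Let $H$ be a finite-dimensional real Euclidean space; we regard $\C^q$ as such a space. Let $S$ be a measurable space with a measurable time function $\tau:S\to[0,T]$, where $T<\infty$, and let $D\ge1$ be an integer. Throughout the paper, functions are defined at every point and $\|\cdot\|_\infty$ is the supremum norm.

\begin{definition}[Branching rule]
A branching rule assigns measurably to each $\bx\in S$ and $U\in[0,1]$ an \emph{event} $(r,\bx_1,\dots,\bx_r,A)$. Here $r\in\{0,\dots,D\}$, $\bx_j\in S$, and $A:H^r\to H$ is real-multilinear. When $r=0$, $A$ is an element of $H$, called a \emph{leaf value}. We write $\E_\bx$ for the expectation when $U$ is uniform.
\end{definition}

The equation associated with a branching rule is
\begin{equation}\label{eq:fixed}
u(\bx)=\E_\bx\big[A(u(\bx_1),\dots,u(\bx_r))\big],\qquad \bx\in S .
\end{equation}

\begin{assumption}\label{ass}
There are constants $a\ge1$, $b\ge0$ and $\lambda>0$ such that:
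\begin{enumerate}
\item $|A|\le b$ when $r=0$, and $|A(y_1,\dots,y_r)|\le a|y_1|\cdots|y_r|$ when $r\ge1$;
\item when $r\ge1$, the states $\bx_1,\dots,\bx_r$ have a common time $\tau'$, and
\[
\E_\bx[f(\tau');\,r\ge1]\le\lambda\int_0^{\tau(\bx)}f(s)\,ds\qquad\text{for every Borel }f\ge0 .
\]
\end{enumerate}
\end{assumption}

\subsection{The estimator}
The usual branching estimator replaces each $u(\bx_j)$ in \eqref{eq:fixed} by one independent estimate. If $Y_1,Y_2$ are independent with second moment $M$, their product has second moment $M^2$, and this nonlinearity is what causes blow-up. Suppose instead that $Z_2$ is the average of $n\ge\max(1,|Y_1|^2)$ fresh copies of $Y_2$. Then $Y_1Z_2$ has the same mean as $Y_1Y_2$, while
\[
\E|Y_1Z_2|^2\le(|\E Y_2|^2+1)M .
\]
We apply this observation recursively. Fix a parameter $\kappa\ge1$.

\begin{algorithm}[$\mathsf{Sample}(\bx)$]\label{alg:sample}\leavevmode
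\begin{enumerate}
\item Draw an event $(r,\bx_1,\dots,\bx_r,A)$ at $\bx$, and set $W_0=1$.
\item For $j=1,\dots,r$ in this order, set
\begin{equation}\label{eq:nj}
n_j=\big\lceil\kappa\max(1,W_{j-1}^2)\big\rceil ,
\end{equation}
call $\mathsf{Sample}(\bx_j)$ independently $n_j$ times, let $Z_j$ be the average of the outputs, and set $W_j=W_{j-1}|Z_j|$.
\item Return $A(Z_1,\dots,Z_r)$.
\end{enumerate}
\end{algorithm}

To put all runs on one probability space, take independent uniform variables $U_w$ indexed by the finite words $w$ in the alphabet $\{1,\dots,D\}\times\mathbb N$. The first call is labelled by the empty word. The call labelled $w$ uses $U_w$, and its $i$th call for the factor $j$ is labelled $w(j,i)$. The \emph{depth} of a call is the length of its label.

Let $N(\bx)\in\mathbb N\cup\{\infty\}$ be the total number of calls, which we also call particles. Let $Y(\bx)$ be the output, with $Y(\bx)=0$ if $N(\bx)=\infty$. Both are jointly measurable in $\bx$ and $(U_w)$, since there are countably many finite trees of labels. We denote by $\G_j$ the $\sigma$-field generated by $U_\emptyset$ and by the $U_w$ whose first letter $(j',i)$ has $j'\le j$. For the first call, the event is $\G_0$-measurable and $n_j$ is $\G_{j-1}$-measurable.

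\subsection{Integrability of the estimator}

\begin{theorem}\label{thm:abstract}
Under Assumption \ref{ass}, for every $\kappa\ge1$ the following are equivalent:
\begin{enumerate}
\item[(a)] equation \eqref{eq:fixed} has a bounded measurable solution $u$;
\item[(b)] $N(\bx)<\infty$ almost surely for every $\bx$, and $\sup_\bx\E|Y(\bx)|<\infty$;
\item[(c)] $\sup_\bx\E[|Y(\bx)|^p+N(\bx)^p]<\infty$ for every $p\ge1$.
\end{enumerate}
When they hold, the bounded solution is unique and $u(\bx)=\E Y(\bx)$. If $R\ge\max(1,b,\|u\|_\infty)$, the supremum in (c) is bounded in terms of $p,R,T,a,\lambda,\kappa,D$ and $\dim H$ only.
\end{theorem}

\begin{proof}
Clearly (c) implies (b). Assume (b), and put $u=\E Y$ and $M=\sup_\bx\E|Y(\bx)|$. On $\{r\ge j\}$ and given $\G_{j-1}$, the variable $Z_j$ is the average of a fixed number of independent copies of $Y(\bx_j)$. Hence
\begin{equation}\label{eq:unbiased}
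\E[Z_j\mid\G_{j-1}]=u(\bx_j),\qquad \E[W_j\mid\G_{j-1}]\le MW_{j-1}.
\end{equation}
The second relation shows that all the products $W_j$ are integrable. By the first relation and multilinearity, we may replace $Z_r,\dots,Z_1$ successively by $u(\bx_r),\dots,u(\bx_1)$ in $\E A(Z_1,\dots,Z_r)$. This gives \eqref{eq:fixed}, and hence (a).

Now assume (a). It suffices to treat $p\ge2$.

\emph{Step 1: truncation.} As in the uniqueness argument of \cite{LS}, we cut the tree and insert the solution. Let $Y^{(\ell)},N^{(\ell)}$ be the output and the number of calls when every call of depth $\ell$ immediately returns the value of $u$ at its state. Thus $Y^{(0)}=u$ and $N^{(0)}=1$, and the run of level $\ell+1$ is Algorithm \ref{alg:sample} with runs of level $\ell$ as its subcalls. By induction on $\ell$, both variables are bounded by deterministic constants depending on $\ell$. The argument following \eqref{eq:unbiased}, together with \eqref{eq:fixed}, gives inductively
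\[
\E Y^{(\ell)}(\bx)=u(\bx).
\]
Define the nondecreasing functions, with $\sup\emptyset=0$,
\[
M_\ell(t)=\sup_{\tau(\bx)\le t}\E|Y^{(\ell)}(\bx)|^p,\qquad
K_\ell(t)=\sup_{\tau(\bx)\le t}\E N^{(\ell)}(\bx)^p .
\]
Below, $n_j,Z_j,W_j$ refer to the first call of a run of level $\ell+1$, and $\|X\|_{p,0}=\E[|X|^p\mid\G_0]^{1/p}$.

\emph{Step 2: moments of the output.} The Marcinkiewicz--Zygmund inequality gives a constant $c_p=c_p(H)$ such that independent copies $X_i$ of an $H$-valued variable $X\in L^p$ satisfy
\[
\Big\|\frac1n\sum_{i=1}^nX_i-\E X\Big\|_{L^p}\le c_p\,n^{-1/2}\|X\|_{L^p}.
\]
By \eqref{eq:nj} we have $W_{j-1}n_j^{-1/2}\le1$. Therefore, on $\{r\ge j\}$,
\[
\E\big[W_{j-1}^p|Z_j-u(\bx_j)|^p\mid\G_{j-1}\big]\le c_p^p\,M_\ell(\tau').
\]
Since $W_j\le RW_{j-1}+W_{j-1}|Z_j-u(\bx_j)|$, Minkowski's inequality gives
\[
\|W_j\|_{p,0}\le R\|W_{j-1}\|_{p,0}+c_pM_\ell(\tau')^{1/p}.
\]
Iterating from $W_0=1$, we obtain
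\begin{equation}\label{eq:W}
\|W_j\|_{p,0}\le R^D\big(1+Dc_pM_\ell(\tau')^{1/p}\big),\qquad 0\le j\le r .
\end{equation}
On $\{r\ge1\}$ we have $|Y^{(\ell+1)}|\le aW_r$. Assumption \ref{ass} now yields the linear inequality
\[
M_{\ell+1}(t)\le R^p+\lambda a^pR^{Dp}\int_0^t\big(1+Dc_pM_\ell(s)^{1/p}\big)^pds\le C_0+C_1\int_0^tM_\ell(s)\,ds ,
\]
with $C_0\ge R^p$ and $C_1$ independent of $\ell$. Since $M_0\le R^p$, induction gives $M_\ell(t)\le C_0e^{C_1t}$ for all $\ell$.

\emph{Step 3: moments of the number of calls.} Apply Step 2 and \eqref{eq:W} with $2p$ in place of $p$. On $\{r\ge j\}$ we get
\[
\|n_j\|_{p,0}\le1+\kappa+\kappa\|W_{j-1}\|_{2p,0}^2\le C_2,
\]
with $C_2$ independent of $\ell$. Given $\G_{j-1}$, the number of calls spent on the factor $j$ is a sum of $n_j$ copies of $N^{(\ell)}(\bx_j)$. Its conditional $L^p$ norm is therefore at most $n_jK_\ell(\tau')^{1/p}$. Thus
\[
\|N^{(\ell+1)}\|_{p,0}\le1+DC_2K_\ell(\tau')^{1/p}\qquad\text{on }\{r\ge1\},
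\]
while $N^{(\ell+1)}=1$ on $\{r=0\}$. It follows that $K_{\ell+1}(t)\le C_3+C_4\int_0^tK_\ell(s)\,ds$ with $C_3\ge1$, and so $K_\ell(t)\le C_3e^{C_4t}$ for all $\ell$.

\emph{Step 4: removal of the truncation.} The full run and the run of level $\ell$ perform the same operations until the first call of depth $\ell$. Such a call has $\ell$ ancestors. Hence, if either run makes at most $\ell$ calls, the two runs coincide. In particular,
\[
\P(N>\ell)=\P(N^{(\ell)}>\ell)\le C_3e^{C_4T}\ell^{-p}\longrightarrow0 .
\]
So almost surely $N<\infty$ and $(Y^{(\ell)},N^{(\ell)})=(Y,N)$ for all large $\ell$. Fatou's lemma gives (c), with constants depending only on the stated quantities. The sequence $Y^{(\ell)}$ is bounded in $L^2$, so $\E Y=\lim\E Y^{(\ell)}=u$. As $Y$ was defined without reference to $u$, this also proves uniqueness.
\end{proof}

The constants are much better when the solution has been normalized.

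\begin{proposition}\label{prop:tuned}
Suppose that Assumption \ref{ass} holds with $b\le1$, that \eqref{eq:fixed} has a solution with $\|u\|_\infty\le1$, and that $\kappa\ge3Da^2$. Then
\[
\E|Y(\bx)|^2\le3a^2,\qquad \E N(\bx)\le\exp\big(5D\kappa\lambda\tau(\bx)\big).
\]
\end{proposition}

\begin{proof}
We use the truncated runs again. Suppose that $\E|Y^{(\ell)}|^2\le3a^2$ at every state, as is true for $\ell=0$. Since $n_j\ge\kappa$,
\[
\E[|Z_j|^2\mid\G_{j-1}]\le1+\frac{3a^2}\kappa\le1+\frac1D .
\]
Hence $\E[W_j^2\mid\G_0]\le(1+1/D)^D<3$, and $\E|Y^{(\ell+1)}|^2\le3a^2$. Moreover $\E[n_j\mid\G_0]\le1+4\kappa\le5\kappa$. Defining $K_\ell$ with $p=1$, we get
\[
K_{\ell+1}(t)\le1+5D\kappa\lambda\int_0^tK_\ell(s)\,ds ,
\]
so $K_\ell(t)\le e^{5D\kappa\lambda t}$. Step 4 above and Fatou's lemma complete the proof.
\end{proof}

\begin{remark}
The variance estimate in this proof only uses $n_j\ge\kappa$. A sufficiently large fixed number of copies therefore gives a finite variance when a bound on the solution is known, in agreement with the experiments of \cite{Warin17}. The adaptive rule \eqref{eq:nj} is what makes a single procedure valid for all data, with all moments finite.
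\end{remark}

\section{Probabilistic representation for cubic Dirac equations}\label{sec:dirac}

We consider the equations of \cite[Section 4.2]{FIL}, for $t\ge0$, $x\in\R$ and $z=\pm1$:
\begin{equation}\label{eq:dirac}
\begin{gathered}
(\partial_t+z\partial_x)\psi=F[\psi],\qquad\psi(0,x,z)=g(x,z),\\
F[\psi]=\alpha_1\psi_z+\alpha_{-1}\psi_{-z}+\sum_{|\bk|=3}\alpha_\bk\,\psi_z^{k_1}\psi_{-z}^{k_2}\overline{\psi_z}^{\,k_3}\overline{\psi_{-z}}^{\,k_4}.
\end{gathered}
\end{equation}
Here $\psi_{\pm z}=\psi(t,x,\pm z)$ and $\bk\in\mathbb Z_{\ge0}^4$. The coefficients are bounded complex Borel functions of $(t,x,z)$. Unless we say otherwise, $g$ is bounded and Borel.

Let $\Omega$ be either a strip $[0,T]\times\R$ or a backward light cone
\[
\Delta(t_0,x_0)=\{(t,x):0\le t\le t_0,\ |x-x_0|\le t_0-t\}.
\]
A \emph{solution on $\Omega$} is a bounded Borel function satisfying, at every point of $\Omega\times\{\pm1\}$,
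\begin{equation}\label{eq:mild}
\psi(t,x,z)=g(x-zt,z)+\int_0^tF[\psi](s,x-z(t-s),z)\,ds .
\end{equation}
The classical solutions of \cite{FIL} are solutions in this sense on closed strips. The contraction principle gives a solution on a strip whose width depends only on $\|g\|_\infty$ and the bounds on the coefficients. Hence there is a maximal time $T_{\max}\in(0,\infty]$, and $\|\psi(t)\|_\infty\to\infty$ as $t\uparrow T_{\max}$ if $T_{\max}<\infty$.

\subsection{The branching rule}
Let $J=\{1,-1\}\cup\{\bk:|\bk|=3\}$ index the terms of $F$. Write the monomial with index $e\in J$ as $\Pi_e(\psi_{z_1},\dots,\psi_{z_r})$. Here $r\in\{1,3\}$, each $z_j$ is $z$ or $-z$, and $\Pi_e$ is the product of its arguments, some of them conjugated. The map $\Pi_e$ is real-multilinear on $H=\C$.

A \emph{parameter set} consists of a rate $\lambda>0$, a scale $\theta>0$, a number $\kappa\ge1$, and a probability $\pi$ on $J$ with $\pi(1)>0$ and with $\pi(e)>0$ whenever $\alpha_e\not\equiv0$. Put
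\[
c_1=1+\frac{\alpha_1}\lambda,\qquad c_{-1}=\frac{\alpha_{-1}}\lambda,\qquad c_\bk=\frac{\theta^2\alpha_\bk}\lambda .
\]

\begin{definition}\label{def:rule}
At the state $(t,x,z)$, draw independently an exponential lifetime $\zeta$ of rate $\lambda$ and an index $e$ with law $\pi$.
\begin{enumerate}
\item If $\zeta\ge t$, the event is a leaf with value $g(x-zt,z)/\theta$.
\item If $\zeta<t$, put $(s,y)=(t-\zeta,x-z\zeta)$. The event has the offspring $(s,y,z_j)$, $1\le j\le r$, and the map $A=\pi(e)^{-1}c_e(s,y,z)\,\Pi_e$.
\end{enumerate}
Let $Y(t,x,z)$ and $N(t,x,z)$ be given by Algorithm \ref{alg:sample} for this rule, and set $\Psi=\theta Y$.
\end{definition}

Thus particles follow the characteristics backward in time, and continue, flip or branch at exponential times. The definition involves neither a time horizon nor a bound on the solution.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
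Let $g$ and the coefficients of \eqref{eq:dirac} be bounded Borel functions, and fix any parameter set. For a strip or a backward light cone $\Omega$, the following are equivalent:
\begin{enumerate}
\item[(a)] equation \eqref{eq:dirac} has a solution on $\Omega$;
\item[(b)] $N<\infty$ almost surely at each point of $\Omega\times\{\pm1\}$, and $\E|\Psi|$ is bounded on this set;
\item[(c)] $\E[|\Psi|^p+N^p]$ is bounded on $\Omega\times\{\pm1\}$ for every $p\ge1$.
\end{enumerate}
When they hold, the solution on $\Omega$ is unique and equals $\E\Psi$. In particular,
\begin{equation}\label{eq:rep}
\psi(t,x,z)=\E\,\Psi(t,x,z)\qquad\text{for all }t<T_{\max},\ x\in\R,\ z=\pm1,
\end{equation}
and $T_{\max}$ is the supremum of the times $T$ for which (b) holds on $[0,T]\times\R$.
\end{theorem}

\begin{proof}
Take $S=\Omega\times\{\pm1\}$, $\tau(t,x,z)=t$ and $D=3$. The offspring of a state in $S$ lie in $S$. Their common time has density $\lambda e^{-\lambda(t-s)}\le\lambda$ on $(0,t)$. So Assumption \ref{ass} holds with $b=\|g\|_\infty/\theta$ and
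\[
a=\max\Big(1,\max_{\pi(e)>0}\frac{\|c_e\|_\infty}{\pi(e)}\Big).
\]
For $u=\psi/\theta$, equation \eqref{eq:fixed} reads
\[
\psi(t,x,z)=e^{-\lambda t}g(x-zt,z)+\int_0^te^{-\lambda(t-s)}\big(\lambda\psi+F[\psi]\big)(s,x-z(t-s),z)\,ds .
\]
For bounded $\psi$ this is equivalent to \eqref{eq:mild}. Indeed, each says that along every characteristic $\psi$ starts from $g$ and is Lipschitz, with derivative $F[\psi]$ almost everywhere. Theorem \ref{thm:abstract} gives all the assertions.
\end{proof}

\begin{remark}
The rule in \cite{FIL} attaches an exponential weight to each lifetime, where ours has the additional term $1$ in $c_1$. That rule also satisfies Assumption \ref{ass} on each strip, and setting all $n_j=1$ in it gives the product of \cite{FIL}. So replication alone accounts for the passage from $t^*$ to $T_{\max}$. We use Definition \ref{def:rule} because it gives better constants in Section \ref{sec:mc}.
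\end{remark}

\subsection{Global representation for the Soler model}
The Soler model is the case
\begin{equation}\label{eq:soler}
F[\psi]=i(\mathcal N(\psi)-m)\psi_{-z},\qquad\mathcal N(\psi)=2\Re\big(\psi_1\overline{\psi_{-1}}\big),
\end{equation}
that is, $F[\psi]=i|\psi_{-z}|^2\psi_z+i\psi_{-z}^2\overline{\psi_z}-im\psi_{-z}$. In this subsection the mass may be any bounded real Borel function $m(t,x)$. The next estimate follows the method of \cite{Huh}, which is also used in \cite{FIL}.

\begin{lemma}\label{lem:apriori}
Let $\psi$ be a solution of the Soler model on $\Delta(t,x)$, and put $Q=\frac12\sum_z\int_{x-t}^{x+t}|g(y,z)|^2dy$. Then
\[
|\psi(t,x,z)|\le\big(|g(x-zt,z)|+\|m\|_\infty\sqrt{tQ}\big)e^Q .
\]
In particular, if $\|g\|_\infty\le B$, then
\begin{equation}\label{eq:apriori}
|\psi(t,x,z)|\le B\big(1+\sqrt2\,\|m\|_\infty t\big)e^{2B^2t}.
\end{equation}
\end{lemma}

\begin{proof}
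See Appendix \ref{app:apriori}.
\end{proof}

We can also admit unbounded data, because the massless equation is invariant under separate changes of the variables $x+t$ and $x-t$. Let $g:\R\times\{\pm1\}\to\C$ be Borel and locally square integrable. Define
\[
w(y)=\big(1+|g(y,1)|^2+|g(y,-1)|^2\big)^{1/2},\qquad X(y)=\int_0^yw(y')^2dy' ,
\]
and define new coordinates, data and mass by
\begin{equation}\label{eq:conformal}
\tilde x\pm\tilde t=X(x\pm t),\qquad \tilde g(X(y),z)=\frac{g(y,z)}{w(y)},\qquad \tilde m(\tilde t,\tilde x)=\frac{m(t,x)}{w(x+t)w(x-t)} .
\end{equation}
Then $|\tilde g|\le1$ and $|\tilde m|\le\|m\|_\infty$. Let $\tilde\Psi$ be the estimator of Definition \ref{def:rule} for the Soler model with data $\tilde g$ and mass $\tilde m$.

\begin{theorem}\label{thm:soler}
Consider the Soler model, with any parameter set.
\begin{enumerate}
\item For bounded Borel $g$ we have $T_{\max}=\infty$, and \eqref{eq:rep} holds for all $t\ge0$.
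\item For Borel $g\in L^2_{\rm loc}$, there is exactly one Borel function $\psi$ that satisfies \eqref{eq:mild} for all $t\ge0$ and for which $\psi(t,x,z)/w(x-zt)$ is locally bounded. It is given by
\[
\psi(t,x,z)=w(x-zt)\,\E\,\tilde\Psi(\tilde t,\tilde x,z).
\]
\end{enumerate}
In both cases the estimator and the number of particles have moments of every order at every point.
\end{theorem}

\begin{proof}
The bound \eqref{eq:apriori} excludes blow-up, so (1) follows from Theorem \ref{thm:main}.

For (2), note that $X$ is a locally absolutely continuous increasing bijection of $\R$. Hence $(t,x)\mapsto(\tilde t,\tilde x)$ is a homeomorphism of the half-plane $\{t\ge0\}$. It maps characteristics onto characteristics and backward light cones onto backward light cones. Write $\psi(t,x,z)=w(x-zt)\phi(\tilde t,\tilde x,z)$. Then $\mathcal N(\psi)=w(x+t)w(x-t)\mathcal N(\phi)$, and therefore
\[
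i(\mathcal N(\psi)-m)\psi_{-z}=w(x-zt)\,w(x+zt)^2\,i(\mathcal N(\phi)-\tilde m)\phi_{-z}.
\]
Along a characteristic of velocity $z$, the factor $w(x-zt)$ is constant and $d\tilde t=w(x+zt)^2dt$. Changing variables in the integral shows that, for locally bounded $\phi$, equation \eqref{eq:mild} for $\psi$ is equivalent to \eqref{eq:mild} for $\phi$ with data $\tilde g$ and mass $\tilde m$. Part (1) gives existence, the formula and the moments. Uniqueness follows from Theorem \ref{thm:main} on each light cone.
\end{proof}

Global well-posedness of the Soler model in $L^2$ is due to \cite{ZZ} and \cite{HM}. What Theorem \ref{thm:soler} adds is the representation.

\section{Extension to higher space dimensions}\label{sec:higher}

Let $\alpha^1,\dots,\alpha^d,\beta$ be anticommuting Hermitian $q\times q$ matrices whose squares are the identity, and let $m$ be a real constant. The physical case is $d=3$, $q=4$. The Soler model on $\R^d$ is
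\begin{equation}\label{eq:solerd}
\partial_t\psi+\sum_{j=1}^d\alpha^j\partial_j\psi=i(\psi^\dagger\beta\psi-m)\beta\psi,\qquad\psi(0)=g .
\end{equation}
We use the standard local theory in the algebra $H^\gamma$, $\gamma>d/2$. For $g\in H^\gamma$ there is a unique maximal solution in $C([0,T_{\max});H^\gamma)$, and $\|\psi(t)\|_\infty$ is unbounded if $T_{\max}<\infty$.

We work in Fourier variables with a majorizing kernel, as in \cite{LS,Bhatt}. Our convention is $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$. Fix $\rho>d$, put $h(\xi)=(1+|\xi|^2)^{-\rho/2}$, and assume that
\begin{equation}\label{eq:decay}
\hat g/h\ \text{ is a bounded Borel function.}
\end{equation}
This covers every Schwartz function, of any size. It implies $g\in H^\gamma$ for $d/2<\gamma<\rho-d/2$, and we fix such a $\gamma$.

Write $\xi_3=\xi+\xi_1-\xi_2$. At least one of $\xi_1,\xi_2,\xi_3$ satisfies $|\xi_j|\ge|\xi|/3$, and then $h(\xi_j)\le3^\rho h(\xi)$. Splitting the integral accordingly gives, for Borel $f\ge0$,
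\begin{equation}\label{eq:tame}
\iint f(\xi_1)f(\xi_2)f(\xi_3)\,d\xi_1d\xi_2\le3^{\rho+1}\|f/h\|_\infty\|f\|_{L^1}^2\,h(\xi).
\end{equation}
Let $h_3(\xi)$ denote the left side for $f=h$, so that $h_3/h$ is bounded. Let $\mathcal D(\xi)=\sum_j\xi^{(j)}\alpha^j+m\beta$, where $\xi^{(j)}$ are the coordinates of $\xi$.

We define a branching rule with $H=\C^q$ and any rate $\lambda>0$. At the state $(t,\xi)$, draw an exponential lifetime $\zeta$ of rate $\lambda$. If $\zeta\ge t$, the event is a leaf with value $e^{\lambda t}e^{-it\mathcal D(\xi)}\hat g(\xi)/h(\xi)$. Otherwise draw $(\xi_1,\xi_2)$ with density $h(\xi_1)h(\xi_2)h(\xi_3)/h_3(\xi)$, take the offspring $(t-\zeta,\xi_j)$ for $j=1,2,3$, and set
\[
A(y_1,y_2,y_3)=\frac{ie^{\lambda\zeta}h_3(\xi)}{\lambda h(\xi)}\,(y_1^\dagger\beta y_2)\,e^{-i\zeta\mathcal D(\xi)}\beta y_3 .
\]
Let $Y(t,\xi)$ and $N(t,\xi)$ be given by Algorithm \ref{alg:sample}, with any $\kappa\ge1$.

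\begin{theorem}\label{thm:fourier}
Assume \eqref{eq:decay}. Conditions (b) and (c) of Theorem \ref{thm:abstract} hold on $[0,T]\times\R^d$ if and only if $T<T_{\max}$. If $\Xi$ is an independent variable with density $h/\|h\|_{L^1}$, then
\[
\psi(t,x)=\|h\|_{L^1}\,\E\big[e^{ix\cdot\Xi}\,Y(t,\Xi)\big],\qquad t<T_{\max},\ x\in\R^d .
\]
\end{theorem}

\begin{proof}
The matrices $e^{-it\mathcal D(\xi)}$ and $\beta$ are unitary, so Assumption \ref{ass} holds on each set $[0,T]\times\R^d$. Equation \eqref{eq:fixed} says that $v=hu$ satisfies Duhamel's formula for \eqref{eq:solerd}:
\[
v(t,\xi)=e^{-it\mathcal D(\xi)}\hat g(\xi)+i\int_0^te^{-i(t-s)\mathcal D(\xi)}\iint\big(v(s,\xi_1)^\dagger\beta v(s,\xi_2)\big)\beta v(s,\xi_3)\,d\xi_1d\xi_2\,ds .
\]
By \eqref{eq:tame} and the contraction principle, there is a maximal interval $[0,T')$ with a solution $u$ bounded on each closed substrip. Moreover $\|u(t)\|_\infty$ is unbounded if $T'<\infty$. By dominated convergence, $v$ is the Fourier transform of a solution in $C([0,T');H^\gamma)$. Uniqueness in that class gives $T'\le T_{\max}$ and $v=\hat\psi$.

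Suppose that $T'<T_{\max}$. Then $\|v(s)\|_{L^1}\le C\|\psi(s)\|_{H^\gamma}$ is bounded on $[0,T')$. Applying \eqref{eq:tame} with $f=|v(s)|$, we see that $M(t)=\sup_{s\le t}\|u(s)\|_\infty$ satisfies $M(t)\le M(0)+C\int_0^tM(s)\,ds$. Gronwall's inequality bounds $M$ on $[0,T')$, a contradiction. Hence $T'=T_{\max}$, and Theorem \ref{thm:abstract} and Fourier inversion give the result.
\end{proof}

\section{Monte Carlo method and its complexity}\label{sec:mc}

We return to \eqref{eq:dirac}, with coefficients not all zero, and fix a target $(t,x,z)$ with $t>0$. Let $\mathcal C_R$ be the class of data that have a solution on $\Delta(t,x)$ bounded by $R$. We measure cost by the number of calls. Each call evaluates $g$ at most once, and the total arithmetic is proportional to the number of calls.

\subsection{One-step Monte Carlo solver}
For a scale $\theta\ge1$ we use the parameter set with $\kappa=36$ and
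\begin{equation}\label{eq:params}
\begin{gathered}
\lambda=\lambda(\theta)=\|\alpha_1\|_\infty+\|\alpha_{-1}\|_\infty+\theta^2\sum_{|\bk|=3}\|\alpha_\bk\|_\infty,\\
\pi(1)=\frac12+\frac{\|\alpha_1\|_\infty}{2\lambda},\qquad
\pi(-1)=\frac{\|\alpha_{-1}\|_\infty}{2\lambda},\qquad
\pi(\bk)=\frac{\theta^2\|\alpha_\bk\|_\infty}{2\lambda}.
\end{gathered}
\end{equation}
Put $K(\theta)=\exp(540\lambda(\theta)t)$. For the Soler model with constant mass $m>0$, we have $\lambda(\theta)=m+2\theta^2$.

\begin{corollary}\label{cor:known}
If $g\in\mathcal C_\theta$, then $\E|\Psi|^2\le12\theta^2$ and $\E N\le K(\theta)$ at $(t,x,z)$. Hence, for every $\epsilon>0$, the mean of $\lceil12\theta^2\epsilon^{-2}\rceil$ independent copies of $\Psi$ is unbiased, has root mean square error at most $\epsilon$, and has expected cost at most $\lceil12\theta^2\epsilon^{-2}\rceil K(\theta)$.
\end{corollary}

\begin{proof}
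With \eqref{eq:params} we have $|c_e|\le2\pi(e)$ for all $e$. Apply Proposition \ref{prop:tuned} on $\Delta(t,x)\times\{\pm1\}$ with $a=2$ and $D=3$.
\end{proof}

For the Soler model, \eqref{eq:apriori} supplies an admissible $\theta$. In general no bound is known in advance. However, Theorem \ref{thm:main} gives finite moments even when $\theta$ is too small, so the scale can be chosen by a pilot run.

\begin{algorithm}[Solver with tolerance $\epsilon\in(0,1)$]\label{alg:solver}\leavevmode
\begin{enumerate}
\item For $\theta=1,2,4,\dots$, draw $\lceil1/\epsilon\rceil$ independent copies of $(\Psi,N)$ with the parameters \eqref{eq:params}. Stop at the first $\theta$ for which the sample mean of $|\Psi|^2$ is at most $13\theta^2$ and that of $N$ is at most $2K(\theta)$.
\item With this $\theta$, return the mean of $\lceil140\theta^2\epsilon^{-2}\rceil$ new copies of $\Psi$.
\end{enumerate}
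\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $R\ge1$. There is $\epsilon_0>0$, depending only on $R$, $t$ and the bounds on the coefficients, with the following property. For every $g\in\mathcal C_R$ and $\epsilon<\epsilon_0$, with probability at least $4/5$, Algorithm \ref{alg:solver} returns a value within $\epsilon$ of $\psi(t,x,z)$ after at most $2500R^2K(2R)\epsilon^{-2}$ calls.
\end{theorem}

\begin{proof}
Let $\theta_0\in[R,2R)$ be a power of two, and regard the pilot samples for all scales $\theta\le\theta_0$ as drawn in advance. By Theorem \ref{thm:abstract}, the variances of $|\Psi|^2$ and $N$ at these finitely many scales are bounded uniformly over $\mathcal C_R$. By Chebyshev's inequality, with probability $1-O(\epsilon)$ all the corresponding sample means are within $1$ of their expectations.

On this event, Corollary \ref{cor:known} shows that $\theta_0$ passes the test. So the pilot stops at some $\theta\le\theta_0$ and costs $O(1/\epsilon)$. At the selected scale, $\E|\Psi|^2\le14\theta^2$ and $\E N\le3K(\theta)$.

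Now condition on the pilot. The new copies have mean $\psi(t,x,z)$ by Theorem \ref{thm:main}, so the error exceeds $\epsilon$ with probability at most $1/10$. Their average cost exceeds $\E N+1\le4K(2R)$ with probability $O(\epsilon^2)$. Outside these events the total cost is at most
\[
4K(2R)\big(560R^2\epsilon^{-2}+1\big)+O(1/\epsilon).
\]
This gives the claim for small $\epsilon$.
\end{proof}

\subsection{A lower bound for the Soler model}
Let the mass $m>0$ be constant, and take the target $(t,0,1)$. We use data whose second component carries rapidly varying signs. The leading part of the nonlinearity does not see the signs, while the mass term transmits their mean to the first component, where it is amplified exponentially.

\begin{lemma}\label{lem:response}
Let $B>0$ satisfy $B^2\ge2m$, and put $V(y)=Be^{iB^2y/2}$. There are $C>0$ and $\Gamma\in\C$, depending only on $m,B,t$, with
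\[
|\Gamma|\ge\frac{mBt}{\sqrt2}\,e^{B^2t/2}
\]
and with the following property. Let $\delta\in[0,1]$, let $\sigma:[-t,t]\to\{\pm1\}$ be Borel, and suppose that
\[
\eta:=\sup_{-t\le y_1\le y_2\le t}\Big|\int_{y_1}^{y_2}(\sigma(y)-\delta)V(y)\,dy\Big|\le1 .
\]
Then the solution on $\Delta(t,0)$ with data $g(\cdot,1)=0$, $g(\cdot,-1)=\sigma V$ satisfies
\[
\|\psi\|_\infty\le B+C(\delta+\eta),\qquad|\psi(t,0,1)-\delta\Gamma|\le C(\delta^2+\eta).
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:response}.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $R^2\ge8m$. There is $\epsilon_0=\epsilon_0(m,R,t)>0$ such that the following holds for $\epsilon<\epsilon_0$. Consider a randomized algorithm that accesses $g$ through adaptively chosen point evaluations. Suppose that for every $g\in\mathcal C_R$, with probability at least $4/5$, it returns a value within $\epsilon$ of $\psi(t,0,1)$ after at most $M$ evaluations. Then
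\[
M\ge\frac{m^2R^2t^2}{144\,\epsilon^2}\,e^{R^2t/4}.
\]
\end{theorem}

\begin{proof}
We use the two-point method; see \cite[Chapter 2]{Tsy}. Take $B=R/2$ and $\delta=3\epsilon/|\Gamma|$ in Lemma \ref{lem:response}. Divide $[-t,t]$ into $n$ equal cells. For $\delta'\in\{0,\delta\}$, let $\P_{\delta'}$ be the law under which $\sigma$ is constant on each cell, with independent signs of mean $\delta'$.

The integrals of $(\sigma-\delta')V$ over the cells are independent, centered and of size $O(1/n)$. By Kolmogorov's maximal inequality, we may choose $n$ so large that $\eta$, computed with $\delta'$, is at most $\delta^2$ with $\P_{\delta'}$-probability at least $19/20$. On this event, for small $\epsilon$, the lemma gives $g\in\mathcal C_R$ and
\[
|\psi(t,0,1)-\delta'\Gamma|\le2C\delta^2<\epsilon/2 .
\]

Stop the algorithm, with output $0$, if it asks for more than $M$ evaluations. Since $\frac{19}{20}\cdot\frac45>\frac34$, the event that the output has modulus less than $3\epsilon/2$ has probability at least $3/4$ under $\P_0$ and at most $1/4$ under $\P_\delta$. So the two laws of the record of the algorithm, including its random seed, are at total variation distance at least $1/2$. By Pinsker's inequality, the relative entropy of the first with respect to the second is at least $1/2$.

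On the other hand, each evaluation reveals at most one new sign. By the chain rule, this relative entropy is at most $-\frac M2\log(1-\delta^2)$, which is at most $M\delta^2$ when $\delta^2\le1/2$. Therefore $M\ge|\Gamma|^2/(18\epsilon^2)$, and the bound on $|\Gamma|$ gives the result.
\end{proof}

For $R^2\ge\max(1,8m)$, Theorems \ref{thm:upper} and \ref{thm:lower} place the optimal cost on $\mathcal C_R$, as $\epsilon\to0$, between
\[
\tfrac1{144}m^2R^2t^2e^{R^2t/4}\,\epsilon^{-2}\qquad\text{and}\qquad 2500R^2e^{4400R^2t}\,\epsilon^{-2}.
\]
Thus neither the power of $\epsilon$ nor the order $R^2t$ of the exponent can be improved.

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}
After adaptive replication, the branching representation of a cubic Dirac equation has the same lifespan as the solution (Theorems \ref{thm:main} and \ref{thm:fourier}). In particular, the one-dimensional Soler model has a global one-step representation for all data of locally finite charge (Theorem \ref{thm:soler}). For solutions of a given size, the associated solver is optimal up to the constant in the exponent (Theorems \ref{thm:upper} and \ref{thm:lower}).

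\subsection{Outlook}
Our complexity bounds match when they are expressed through the size of the solution, but not when they are expressed through the size of the data. For the Soler model with $\|g\|_\infty\le B$, Corollary \ref{cor:known} and \eqref{eq:apriori} give an upper bound that is doubly exponential in $t$, while the data used for Theorem \ref{thm:lower} force only a single exponential. We do not know which is the true order.

We have not optimized the numerical constants and have made no numerical experiments, so the practical efficiency of the method remains to be tested. In dimensions $d\ge2$, it would also be of interest to remove the pointwise decay condition \eqref{eq:decay}.

\appendix

\section{Proof of Lemma \ref{lem:apriori}}\label{app:apriori}

Along each characteristic of velocity $z$, the function $|\psi_z|^2$ is Lipschitz. Its derivative is almost everywhere
\[
G_z=2\Re\big(i(\mathcal N(\psi)-m)\overline{\psi_z}\psi_{-z}\big).
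\]
Since $m$ and $\mathcal N(\psi)$ are real,
\[
G_1+G_{-1}=2\Re\big(i(\mathcal N(\psi)-m)\mathcal N(\psi)\big)=0
\]
at every point. The characteristics of velocity $z$ enter $\Delta(t,x)$ through its base and leave through the side $y=x+z(t-s)$. Fubini's theorem gives
\[
\iint_{\Delta(t,x)}G_z\,ds\,dy=2\int_0^t|\psi(s,x+z(t-s),z)|^2ds-\int_{x-t}^{x+t}|g(y,z)|^2dy .
\]
Summing over $z$, we obtain
\begin{equation}\label{eq:flux}
\sum_{z=\pm1}\int_0^t|\psi(s,x+z(t-s),z)|^2ds=Q .
\end{equation}

Now fix $z$, and let $u(s)$ and $v(s)$ be the values of $\psi_z$ and $\psi_{-z}$ at $(s,x-z(t-s))$. By \eqref{eq:flux}, $\int_0^t|v|^2\le Q$, and hence $\int_0^t|v|\le\sqrt{tQ}$. Almost everywhere,
\[
u'=i|v|^2u+iv^2\bar u-imv .
\]
The first term does not change $|u|$, so $|u|'\le|v|^2|u|+\|m\|_\infty|v|$ almost everywhere. Gronwall's inequality gives the first estimate. The second follows from $Q\le2tB^2$. \qed

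\section{Proof of Lemma \ref{lem:response}}\label{app:response}

Constants depend only on $m,B,t$. On $\Delta(t,0)$, with coordinates $(s,y)$, write
\[
\psi(s,y,1)=u(s,y),\qquad\psi(s,y,-1)=(\sigma V)(y+s)+v(s,y).
\]
Then $u$ and $v$ vanish at $s=0$, and they are bounded by a constant by \eqref{eq:apriori}. Below, $\sigma$ and $V$ are evaluated at $y+s$. Using $\sigma^2=1$ and $|V|=B$, we can write the equation, in integrated form along characteristics, as
\begin{equation}\label{eq:uv}
\begin{aligned}
(\partial_s+\partial_y)u&=iB^2u+iV^2\bar u-imv-im\sigma V+O(|u||v|),\\
(\partial_s-\partial_y)v&=-imu+O(|u|^2).
\end{aligned}
\end{equation}
The integral of $\sigma V$ along a characteristic of velocity $1$ differs from that of $\delta V$ by at most $\eta/2$. Let $E(s)$ be the supremum of $|u|+|v|$ over the part of $\Delta(t,0)$ up to time $s$. Since $u$ and $v$ are bounded, \eqref{eq:uv} gives $E(s)\le C(\delta+\eta)+C\int_0^sE$. Hence
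\begin{equation}\label{eq:small}
|u|+|v|\le C(\delta+\eta),
\end{equation}
which proves the first estimate.

Let $(u_1,v_1)$ solve \eqref{eq:uv} with zero data, with $\sigma$ replaced by $1$ and without the error terms. The pair $(u-\delta u_1,v-\delta v_1)$ satisfies the linear part of \eqref{eq:uv} with a source. By \eqref{eq:small}, the integrals of this source along characteristics are $O(\eta+(\delta+\eta)^2)=O(\eta+\delta^2)$. Gronwall's inequality gives the second estimate with $\Gamma=u_1(t,0)$.

It remains to compute $\Gamma$. We have $(u_1,v_1)=e^{iB^2(y+s)/2}(f_1(s),f_2(s))$, where
\[
f_1'=iB^2\overline{f_1}-im(f_2+B),\qquad f_2'=-imf_1,\qquad f_1(0)=f_2(0)=0 .
\]
Thus $f_1''=iB^2\overline{f_1'}-m^2f_1$ and $f_1'(0)=-imB$. The real function $\varphi=\Re(e^{-i\pi/4}f_1)$ then solves
\[
\varphi''=B^2\varphi'-m^2\varphi,\qquad\varphi(0)=0,\qquad\varphi'(0)=-\frac{mB}{\sqrt2}.
\]
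Put $\nu=(B^4/4-m^2)^{1/2}$, which is real because $B^2\ge2m$. Then
\[
|\Gamma|\ge|\varphi(t)|=\frac{mB}{\sqrt2}\,e^{B^2t/2}\,\frac{\sinh\nu t}\nu\ge\frac{mBt}{\sqrt2}\,e^{B^2t/2},
\]
where the quotient is read as $t$ if $\nu=0$. \qed

\end{document}
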